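\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof.}}{\par\noindent Q.E.D.\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Unique continuation for fractional Schr\"odinger operators
with locally integrable potentials:\\ Points, sets of positive measure, and infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $0<s\le 1/2$ the operator $(-\Delta)^s+V$ has the strong unique
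continuation property, and unique continuation from sets of positive measure,
whenever $V$ is locally integrable and bounded below. For $s<1/2$ the negative
part of $V$ may lie in the critical space $L^{n/2s}_{loc}$. It follows that one
measurement determines such a potential in the fractional Calder\'on problem.
Our theorems include complex sectorial potentials, and in that class strong unique
continuation fails for every $s>1/2$ and $n\ge2$.
\end{abstract}

\section{Introduction}

Given an open set $\Omega\subset\R^n$, an order $0<s<1$, and a potential $V$ on
$\Omega$, consider a function $u\in H^s(\R^n)$ which satisfies
\begin{equation}\label{eq:schr}
   (-\Delta)^s u+Vu=0\qquad\text{in }\Omega .
\end{equation}
The strong unique continuation problem is to decide whether $u$ must be zero if it
vanishes to infinite order at one point of $\Omega$. Its companion asks the same
question when $u$ vanishes on a subset of $\Omega$ of positive measure.

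Both questions arise in inverse problems. In the fractional Calder\'on problem one
exterior measurement determines $u$, and $V$ is then determined exactly on the set
where $u\ne0$ (see \cite{GRSU}). When $s=1/2$, Equation (\ref{eq:schr}) is a Robin
condition for a harmonic function, and the same issue governs the detection of
corrosion (see \cite{BBL}). Some hypothesis on $V$ is to be expected, since
Bourgain and Wolff \cite{BW} constructed a nonzero harmonic function in a half
space whose Cauchy data vanish on a set of positive measure. On the other hand,
the operator in Equation (\ref{eq:schr}) is defined by its quadratic form as soon
as $V$ is locally integrable and bounded below. To our knowledge it has not been
decided whether unique continuation holds in this class.

For the Laplacian, Jerison and Kenig \cite{JK} proved strong unique continuation
for $V\in L^{n/2}_{loc}$, $n\ge3$. The function $\exp(-|x|^{-\alpha})$ shows that
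their exponent cannot be lowered, even if $V\ge0$. In the fractional case, Fall
and Felli \cite{FF} treated differentiable and Hardy potentials, R\"uland \cite{R}
treated rough ones, including bounded potentials when $s\ge1/4$, and Seo \cite{Se}
studied continuation from open sets. Recently Prasad \cite{P} reached the critical
class $L^{n/2s}_{loc}$ for all $0<s<1$. Ghosh, R\"uland, Salo, and Uhlmann
\cite{GRSU} obtained continuation from sets of positive measure, and uniqueness
from one measurement, for bounded potentials and $s\ge1/4$. R\"uland and Salo
\cite{RS} determined potentials in $L^{n/2s}$ from infinitely many measurements.
For the Robin problem on an $n$-dimensional boundary, Li \cite{L} allows
coefficients in $L^{n+\epsilon}$. None of these results goes below the critical
exponent.

In this paper we show that for $s\le1/2$ the critical exponent plays no role for
the positive part of $V$. We use the equation mainly through the sign of
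$u\,(-\Delta)^su$, and the resulting estimates do not depend on the size of $V_+$.
For that reason they also apply to obstacle problems. We set
\begin{equation}
   q:=\frac{n}{2s}\ \ \text{if } s<\frac12,\qquad\qquad
   q:=\infty\ \ \text{if } s=\frac12 .
\end{equation}

\begin{definition}[Admissible potentials]
A complex valued $V\in L^1_{loc}(\Omega)$ is \textit{admissible} if there are a
constant $\kappa\ge1$ and a function $0\le W\in L^q_{loc}(\Omega)$ such that
\begin{equation}\label{eq:adm}
   |V|\le\kappa\re V+W\qquad\text{a.e.}
\end{equation}
\end{definition}

\begin{remark}[Scope of the assumption]
A real $V\in L^1_{loc}$ is admissible if and only if $V_-\in L^q_{loc}$. Every
complex $V\in L^q_{loc}$ is admissible. Thus for $s<1/2$ our class contains
$L^{n/2s}_{loc}$, while for $s=1/2$ we allow a rougher positive part than \cite{P}
but require a locally bounded negative part. We call $V$ \textit{sectorial} if
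(\ref{eq:adm}) holds with $W=0$.
\end{remark}

For all $n\ge1$ and $0<s\le1/2$ we prove the following.
\begin{enumerate}
\item Strong unique continuation holds for every admissible potential, and $V_+$
may even have a singularity of any polynomial order at the point
(Theorem \ref{SUCP}).
\item Unique continuation from sets of positive measure holds for every admissible
potential (Theorem \ref{MUCP}). Hence one measurement determines the potential in
the fractional Calder\'on problem, and it determines a nonnegative $L^1$ Robin
coefficient on a flat boundary (Corollaries \ref{Cald} and \ref{Rob}).
\item If $V\ge0$ has polynomial growth, then no nonzero solution in an exterior
domain decays faster than every power (Theorem \ref{Inf}).
\item Distinct solutions of the Signorini problem with the same obstacle have finite
order of contact, with no regularity assumed of the obstacle (Corollary \ref{Sig}).
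\end{enumerate}
The range of $s$ is optimal in the sense that for $1/2<s<1$ and $n\ge2$ the first
statement fails for a sectorial potential (Corollary \ref{Sharp}). That potential
is complex. We do not settle the case of real potentials when $s>1/2$.

The main tool is the positivity of the form
$\re\int\big((-\Delta)^su-T_ku\big)\bar u\,|x|^{-n-2k-1}dx$ for every integer
$k\ge1$, where $T_ku$ is the Taylor polynomial of degree $k$ of $(-\Delta)^su$ at
the origin. Several of the ingredients are due to others. The diagonalization by
the Mellin transform goes back to Herbst \cite{H}, and Taylor polynomials are
subtracted in \cite{JK}. Weighted positivity of fractional Laplacians was studied,
following Maz'ya, by Eilertsen \cite{E1,E2}. A related sign for real homogeneities
underlies the frequency gaps of Franceschini and Savin \cite{FS} in the thin
obstacle problem. The use of Sogge's estimates in Carleman inequalities is due to
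Jerison \cite{J}.

Section 2 sets up weak solutions and the inequality that we extract from them.
Section 3 gives the counter-example which explains the restriction on $s$. In
section 4 we prove the Carleman estimates, and in section 5 we deduce continuation
from a point and from infinity. Section 6 treats sets of positive measure and the
inverse problems. Section 7 is an appendix with the estimates for Gamma functions
on which section 4 rests.

\section{Weak solutions and the one-sided inequality}

We write $A:=(-\Delta)^s$, so that for a constant $c_0=c_0(n,s)>0$
$$Aw(x)=c_0\ \mathrm{p.v.}\!\int\frac{w(x)-w(y)}{|x-y|^{n+2s}}\,dy .$$
Functions are complex valued, and $\ip{f}{w}$ is the duality which extends
$\int f\bar w$. We assume $0<s\le1/2$, except in section 3 and in the next two
facts, which hold for $0<s<1$. The first is Theorem 1.2 of \cite{GSU}.

\begin{theorem}[Antilocality]\label{Anti}
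If $u\in H^s(\R^n)$, and $u$ and $Au$ both vanish on a nonempty open set, then
$u\equiv0$.
\end{theorem}

The second concerns a spherical harmonic $Y$ of degree $\ell$. (If $n=1$, then
$\ell$ is $0$ or $1$.) For $-n<\re z<2s$ we have, as distributions on
$\R^n\setminus\{0\}$,
\begin{equation}\label{eq:hom}
   A\big(|x|^zY(x/|x|)\big)=m_\ell(z)\,|x|^{z-2s}\,Y(x/|x|),
\end{equation}
where
\begin{equation}\label{eq:m}
   m_\ell(z):=4^s\,G\Big(\frac{\ell+z+n-2s}{2}\Big)G\Big(\frac{\ell-z}{2}\Big),
   \qquad G(w):=\frac{\Gamma(w+s)}{\Gamma(w)} .
\end{equation}
For $2s-n<\re z<0$ this is Bochner's formula for the Fourier transform
(\cite{SW}, Chapter IV, Theorem 4.1) applied twice. The general case follows by
analyticity in $z$ and continuity in $s$. Note that $m_\ell(2s-n-z)=m_\ell(z)$, and
that Euler's reflection formula gives
\begin{equation}\label{eq:refl}
   G(w)=\frac{\sin\pi w}{\sin\pi(w+s)}\;G(1-s-w).
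\end{equation}
Our convention for the Mellin transform is
$\M[a](z):=\int_0^\infty a(r)\,r^{-z}\,dr/r$.

It is useful to allow an analytic term in the equation. This will let us treat
problems which are posed only locally.

\begin{definition}[Weak solutions]
Let $V\in L^1_{loc}(\Omega)$ and let $h$ be real analytic in $\Omega$. A function
$u\in H^s(\R^n)$ is a weak solution of
\begin{equation}\label{eq:h}
   Au+Vu+h=0\qquad\text{in }\Omega
\end{equation}
if $V|u|^2\in L^1_{loc}(\Omega)$ and the equation holds in distributions. (By the
Cauchy-Schwarz inequality, $Vu\in L^1_{loc}(\Omega)$.)
\end{definition}

\begin{lemma}[Testing with the solution]\label{Test}
If $u$ is a weak solution of (\ref{eq:h}) and $\varphi\in C_c^\infty(\Omega)$ is
real, then $\ip{Au+h}{\varphi u}=-\int V\varphi|u|^2$.
\end{lemma}
\begin{pf}
We truncate as in \cite{BB}. By mollification, $\ip{Au+h}{w}=-\int Vu\bar w$ for
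bounded $w\in H^s$ with compact support in $\Omega$. Take
$w_j=\varphi u\min(1,j/|\varphi u|)$. The truncation is $1$-Lipschitz, so the $w_j$
are bounded in $H^s$ and converge weakly to $\varphi u$. The right hand sides
converge because $|Vuw_j|\le|\varphi V||u|^2$.
\end{pf}

\begin{definition}[The one-sided inequality]\label{One}
Let $u\in H^s(\R^n)$, let $h$ be real analytic in $B_R$, and put $f:=Au+h$. We say
that $(u,f)$ satisfies the one-sided inequality if for some $0\le W\in L^q(B_R)$
\begin{equation}\label{eq:one}
   \re\ip{f}{\varphi u}\le\int W\varphi|u|^2\,dx
   \qquad\text{for all }0\le\varphi\in C_c^\infty(B_R\setminus\{0\}).
\end{equation}
\end{definition}

\begin{definition}[Flatness]
We write $O(r^\infty)$ for a quantity which is $O(r^N)$ as $r\to0$ for every $N$. A
function $u$ is \textit{flat} at $0$ if $\|u\|_{L^2(B_r)}=O(r^\infty)$. A
distribution $f$ is \textit{weakly flat} at $0$ if
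$\ip{f}{\psi(\cdot/r)}=O(r^\infty)$ for every
$\psi\in C_c^\infty(\R^n\setminus\{0\})$.
\end{definition}

Fix a radially nonincreasing $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and
set $\zeta_r:=\zeta(\cdot/r)$ and $\eta_r:=\zeta_r-\zeta_{r/2}$. We recall that
multiplication by a function $\phi$ has norm at most
$C(\|\phi\|_\infty+\|\nabla\phi\|_\infty)$ on $H^s$. Let $X$ be the completion of
$C_c^\infty(\R^n\setminus\{0\})$ for the family of norms
$\||x|^{-\gamma}u\|_{H^s}$, $\gamma\ge0$. We regard $X$ as a subspace of $H^s$.

\begin{lemma}[Flatness of the energy]\label{Energy}
If $(u,f)$ satisfies the one-sided inequality and $u$ is flat at $0$, then
$\|\eta_ru\|_{H^s}=O(r^\infty)$ and $u\in X$.
\end{lemma}
\begin{pf}
Write $\eta=\eta_r$. Expanding the double integral for the energy gives
$$\ip{A(\eta u)}{\eta u}=\re\ip{Au}{\eta^2u}
 +\frac{c_0}{2}\iint\re\big(u(x)\bar u(y)\big)
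   \frac{(\eta(x)-\eta(y))^2}{|x-y|^{n+2s}}\,dx\,dy .$$
The last kernel vanishes unless $x$ or $y$ is in $B_{2r}$, and it is bounded by a
function of $x-y$ with integral $Cr^{-2s}$. So the last term is at most
$Cr^{-2s}\|u\|_{L^2(B_{2r})}\|u\|_{L^2}=O(r^\infty)$. By (\ref{eq:one}) the first
term on the right is at most $\int W\eta^2|u|^2+O(r^\infty)$. If $s=1/2$, this
integral is $O(r^\infty)$. If $s<1/2$, the H\"older and Sobolev inequalities bound
it by $C\|W\|_{L^q(B_{2r})}\ip{A(\eta u)}{\eta u}$, which is absorbed on the left for
small $r$. This proves the first claim.

It follows that $\||x|^{-\gamma}\eta_ru\|_{H^s}=O(r^\infty)$ for each $\gamma$.
Summing over dyadic $r$, we see that $(1-\zeta_{2^{-j}})u\to u$ in all the norms of
$X$. Each of these functions vanishes near $0$, and so belongs to $X$ by cutting off
at infinity and mollifying.
\end{pf}

Let $\sum_jK_j(x,y)$ be the Taylor series of $|x-y|^{-n-2s}$ at $x=0$. Here $K_j$ is
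a homogeneous polynomial of degree $j$ in $x$, and is homogeneous of degree
$-n-2s-j$ in $y$. For a flat $u\in L^2(\R^n)$ we can define the polynomial
\begin{equation}
   T_ku(x):=-c_0\sum_{j=0}^k\int K_j(x,y)\,u(y)\,dy .
\end{equation}
If $u$ vanishes near $0$, then $Au$ is analytic there and $T_ku$ is its Taylor
polynomial of degree $k$.

\begin{lemma}[Identification of the Taylor polynomials]\label{Taylor}
Let $u\in H^s(\R^n)$ be flat at $0$, and let $h$ be analytic near $0$. If $Au+h$ is
weakly flat at $0$, then $-T_ku$ is the Taylor polynomial of degree $k$ of $h$.
\end{lemma}
\begin{pf}
For a real $\psi\in C_c^\infty(\R^n\setminus\{0\})$ let
$$e(y):=A\psi(y)+c_0\sum_{j=0}^k\int K_j(x,y)\psi(x)\,dx .$$
Then $|e(y)|\le C|y|^{-n-2s-k-1}$ for all $y\neq0$. For large $y$ this is Taylor's
theorem, and for bounded $y$ it holds for each term separately. By scaling,
$$r^{-n}\ip{Au-T_ku}{\psi(\cdot/r)}=r^{-n-2s}\int u(y)\,e(y/r)\,dy=O(r^{k+1}).$$
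Let $P$ be the sum of $T_ku$ and the Taylor polynomial of $h$. We obtain
$\int P(rx)\psi(x)\,dx=O(r^{k+1})$. Since $\deg P\le k$ and $\psi$ is arbitrary,
$P=0$.
\end{pf}

\section{Counter-example for orders above one half}

For the Laplacian one simply differentiates $\exp(-|x|^{-\alpha})$. In the nonlocal
case one must also arrange that $Au$ is flat, which is an infinite set of moment
conditions on $u$. We meet them by combining two exponentials.

\begin{theorem}[A flat solution]\label{Ex}
Let $0<s<1$, $n>2s$, and $0<\alpha<1/2$. There is a smooth radial function
$u\in H^1(\R^n)$ which is flat at $0$, which has no other zero near $0$, and for
which $V:=-Au/u$ satisfies
\begin{equation}\label{eq:Vex}
   V(x)=\alpha^{2s}e^{i\pi(1-s+2\alpha s)}\,|x|^{-2s(1+\alpha)}\,(1+o(1))
   \qquad\text{as }x\to0 .
\end{equation}
\end{theorem}
\begin{pf}
By (\ref{eq:m}) and (\ref{eq:refl}),
\begin{equation}\label{eq:m0}
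\begin{gathered}
   m_0(z)=g(z)\,e^{i\pi s}\,\frac{1-e^{-i\pi z}}{1-e^{-i\pi(z-2s)}},\\
   g(z):=4^s\,G\Big(\frac{z+n-2s}{2}\Big)G\Big(1-s+\frac z2\Big).
\end{gathered}
\end{equation}
Fix an integer $L>n/\alpha$. For $\re c>0$ and $\lambda=cr^{-\alpha}$ put
$$F_c(r):=\Pi(\lambda)e^{-\lambda},\qquad
  \Pi(\lambda):=\lambda^L(\alpha\lambda+n-2s-\alpha L).$$
Euler's integral gives $\M[F_c](z)=c^{-z/\alpha}E(z)$ for $\re z>-\alpha L$, where
$$E(z):=\alpha^{-1}(z+n-2s)\,\Gamma(L+z/\alpha).$$
With $r=|x|$ we define
$$u:=\frac1{2\pi i}\int_{\re z=s}\Phi(z)\,r^z\,dz,\qquad
  \Phi(z):=\frac{E(z)\big(1-e^{-i\pi(z-2s)}\big)}{g(z)} .$$
The poles of $1/g$ come from $\Gamma(1-s+z/2)$ and from $\Gamma((z+n-2s)/2)$. Those
of the first factor are cancelled by $1-e^{-i\pi(z-2s)}$. The second factor has only
the pole $2s-n$ in $\{\re z\ge-n\}$, and it is cancelled by $E$. So $\Phi$ is
holomorphic for $\re z\ge-n$. Since $\alpha<1/2$, it decays exponentially in
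vertical strips. Moving the contour, we get $(r\partial_r)^ju=O(r^\gamma)$ on
$(0,\infty)$ for all $j$ and all $\gamma\ge-n$. Hence $u$ is smooth, flat, and in
$H^1(\R^n)$.

Let $b:=e^{i\pi\alpha}$. Equations (\ref{eq:hom}) and (\ref{eq:m0}) and Mellin
inversion give
\begin{equation}\label{eq:two}
   r^{2s}Au=e^{i\pi s}(F_1-F_b),\qquad u=JF_1-e^{2\pi is}JF_b,
\end{equation}
where $J$ is the operator with Mellin multiplier $1/g$. By the Beta integral,
$$JF(r)=\frac{4^{-s}}{\Gamma(s)^2}\int_0^1\!\!\int_0^1F\big(r\sqrt{t_1t_2}\big)\,
   \frac{t_1^{n/2-s-1}\,t_2^{-s}\ dt_1\,dt_2}{(1-t_1)^{1-s}(1-t_2)^{1-s}} .$$
Put $\mu=(t_1t_2)^{-\alpha/2}$, so that $\mu-1\ge\frac\alpha2(2-t_1-t_2)$, with
equality to first order at $t_1=t_2=1$. For fixed $c$ and small $r$, the quotient
$$\frac{F_c(r\sqrt{t_1t_2})}{F_c(r)}
 =\frac{\Pi(\lambda\mu)}{\Pi(\lambda)}\,e^{-\lambda(\mu-1)}$$
is bounded in modulus by $Ce^{-(\mu-1)\re\lambda/2}$. The region where some
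$t_i<1/2$ therefore makes an exponentially small contribution to $JF_c/F_c$. In the
rest we substitute $1-t_i=y_i/|\lambda|$ and use dominated convergence. The result is
$$JF_c(r)=(\alpha\lambda)^{-2s}F_c(r)\,(1+o(1))\qquad\text{as }r\to0 .$$
Finally $F_1/F_b\to0$, because $0<\re b<1$. So the terms with $F_b$ dominate in
(\ref{eq:two}), and taking the quotient gives (\ref{eq:Vex}).
\end{pf}

\begin{corollary}[Sharpness of the assumptions]\label{Sharp}
Let $1\le p<n/2s$. If $1/2<s<1$ and $n\ge2$, then strong unique continuation fails
in a ball for some sectorial $V\in L^p$. If $s<1/2$, then it fails for some complex
$V\in L^p$, so the exponent $q$ in (\ref{eq:adm}) cannot be lowered.
\end{corollary}
\begin{pf}
Take $\alpha$ so small that $2s(1+\alpha)p<n$. If $s>1/2$, require also that
$2\alpha s<s-1/2$. Then the limiting argument in (\ref{eq:Vex}) lies in $(0,\pi/2)$.
\end{pf}

\section{Weighted positivity and Carleman estimates}

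We return to $0<s\le1/2$. For an integer $k\ge1$ we set
\begin{equation}\label{eq:tau}
   \tau:=k+s+\tfrac12,\qquad \beta:=n+2k+1=n+2\tau-2s,
\end{equation}
and for $u\in X$ we define
\begin{equation}
   Q_k(u):=\re\ip{Au}{|x|^{-\beta}u}-\re\int T_ku\;\bar u\,|x|^{-\beta}\,dx .
\end{equation}
The form $Q_k$ is continuous on $X$. Indeed, its second term is a finite sum of
products of integrals of $u$ or $\bar u$ against smooth homogeneous functions of
degree less than $-n$.

For $u\in C_c^\infty(\R^n\setminus\{0\})$ let $v(t,\theta):=e^{-\tau t}u(e^t\theta)$
on the cylinder $\R\times S^{n-1}$. We denote by $\hat v_\ell(\sigma)$ the projection
of $\int v(t,\cdot)e^{-i\sigma t}dt$ on the spherical harmonics of degree $\ell$.

\begin{lemma}[Diagonalization]\label{Diag}
For $u\in C_c^\infty(\R^n\setminus\{0\})$,
$$Q_k(u)\ge\frac1{2\pi}\sum_\ell\int_\R\re m_\ell(\tau+i\sigma)\,
   \|\hat v_\ell(\sigma)\|^2_{L^2(S^{n-1})}\,d\sigma .$$
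\end{lemma}
\begin{pf}
Let $Y$, of degree $\ell$, run through a real orthonormal basis of spherical
harmonics. Let $a(r)$, $g(r)$, and $g_k(r)$ be the coefficients of $Y$ in the
restrictions of $u$, $Au$, and $Au-T_ku$ to the sphere of radius $r$. Then
\begin{equation}\label{eq:Qsum}
   Q_k(u)=\sum_Y\re\int_0^\infty r^{2s}g_k(r)\,\bar a(r)\,r^{-2\tau}\,\frac{dr}r .
\end{equation}
The function $g$ is smooth on $[0,\infty)$ and is $O(r^{-n-2s})$ at infinity. Its
Taylor polynomial of degree $k$ is $g-g_k=\sum_{j\le k}b_jr^j$. For $-n<\re z<2s$,
Equation (\ref{eq:hom}) and the symmetry of $m_\ell$ give
$$\M[r^{2s}g](z)=\int Au\;|x|^{2s-n-z}\,Y(x/|x|)\,dx=m_\ell(z)\,\M[a](z).$$
The left hand side equals
$$\int_0^1r^{2s-z}g_k\,\frac{dr}r+\sum_{j\le k}\frac{b_j}{j+2s-z}
  +\int_1^\infty r^{2s-z}g\,\frac{dr}r .$$
This expression is meromorphic for $-n<\re z<k+2s+1$, and it equals
$\M[r^{2s}g_k](z)$ when $k+2s<\re z<k+2s+1$. Since $\M[a]$ is entire, Plancherel's
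theorem shows that for $k+2s<\tau'<k+2s+1$
\begin{equation}\label{eq:Pl}
   \re\int_0^\infty r^{2s}g_k\,\bar a\,r^{-2\tau'}\frac{dr}r
   =\frac1{2\pi}\int_\R\re m_\ell(\tau'+i\sigma)\,|\M[a](\tau'+i\sigma)|^2\,d\sigma .
\end{equation}
If $s<1/2$, we may take $\tau'=\tau$. If $s=1/2$, then $\tau=k+2s$. By Lemma
\ref{Sym} and Stirling's formula we can then write
$m_\ell(z)=\varrho/(z-\tau)+\tilde m(z)$, where $\varrho\ge0$ and $\tilde m$ is
holomorphic with polynomial growth in a strip around the line $\re z=\tau$. The real
part of $\varrho/(z-\tau)$ is nonnegative to the right of this line, and zero almost
everywhere on it. We drop that term from (\ref{eq:Pl}) and let $\tau'\downarrow\tau$,
which gives (\ref{eq:Pl}) at $\tau'=\tau$ with ``$\ge$''. In both cases
$\M[a](\tau+i\sigma)$ is the coefficient of $Y$ in $\hat v_\ell(\sigma)$, and we
conclude by summing in (\ref{eq:Qsum}).
\end{pf}

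By Lemma \ref{Sym} the integrands in Lemma \ref{Diag} are nonnegative, so $Q_k\ge0$
on $X$. This is the step which requires $s\le1/2$.

\begin{theorem}[Carleman estimates]\label{Carl}
There is a constant $C=C(n,s)$ such that the following hold for all $k\ge1$ and
$u\in X$. If $s<1/2$ and $p=2n/(n-2s)$, then
\begin{equation}\label{eq:C1}
   \big\||x|^{-\beta/2}u\big\|^2_{L^p(\R^n)}\le C\,Q_k(u).
\end{equation}
If $s=1/2$, then for every $\rho>0$
\begin{equation}\label{eq:C2}
   \int_{B_\rho}|u|^2|x|^{-\beta}\,dx\le C\rho\,Q_k(u)+C\rho^{-\beta}\|u\|^2_{L^2}.
\end{equation}
\end{theorem}
\begin{pf}
By continuity we may assume that $u\in C_c^\infty(\R^n\setminus\{0\})$. Norms of $v$
are taken on the cylinder.

Let $s<1/2$. The left hand side of (\ref{eq:C1}) is $\|v\|_p^2$. Put
$d:=1+|\ell-\tau|+|\sigma|$ and $\omega:=(\tau+\ell+|\sigma|)\,d$. By Lemmas
\ref{Diag} and \ref{Sym} it is enough to prove that
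$$\|v\|_p\le C\Lambda,\qquad\text{where}\quad
  \Lambda^2:=\sum_\ell\int\omega^s\|\hat v_\ell(\sigma)\|^2\,d\sigma .$$
Where $d\ge\tau$ we have $1+\ell+|\sigma|\le2d$, and so
$2\omega\ge(1+\ell+|\sigma|)^2$. A part of $v$ with such frequencies is controlled by
the Sobolev embedding $H^s\subset L^p$ on the cylinder. If $n=1$, then $d\ge\tau$
always, and there is nothing more to do.

If $n\ge2$, it remains to estimate the parts $v_\mu$ of $v$ with frequencies in
$\{\mu\le d<2\mu\}$, for dyadic $1\le\mu\le\tau$. Let $p_1=2n/(n-2)$. Sogge's
estimate \cite{So} says that $\|Y\|_{p_1}\le C(1+\ell)^{1/2-1/n}\|Y\|_2$ for
spherical harmonics of degree $\ell$ on $S^{n-1}$. (For $n=2$ we have $p_1=\infty$
and it is trivial.) The function $v_\mu$ involves at most $4\mu+1$ degrees, all at
most $3\tau$, so
$$\|v_\mu(t,\cdot)\|_{L^{p_1}(S^{n-1})}
  \le C\tau^{1/2-1/n}\mu^{1/2}\|v_\mu(t,\cdot)\|_{L^2(S^{n-1})} .$$
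Since $|\sigma|<2\mu$, Bernstein's inequality in $t$ now gives
$$\|v_\mu\|_{p_1}\le C(\tau\mu)^{1/2}(\mu/\tau)^{1/n}\|v_\mu\|_2 .$$
We have $1/p=(1-s)/2+s/p_1$, and $\omega\ge\tau\mu$ on the frequencies of $v_\mu$.
By H\"older's inequality,
$$\|v_\mu\|_p\le C(\tau\mu)^{s/2}(\mu/\tau)^{s/n}\|v_\mu\|_2
  \le C(\mu/\tau)^{s/n}\Lambda .$$
The sum over dyadic $\mu\le\tau$ is at most $C\Lambda$, which proves (\ref{eq:C1}).

Let $s=1/2$, and put $Dv(t,\theta):=v(t+1,\theta)-v(t,\theta)$. Since
$|e^{i\sigma}-1|^2\le4\min(\sigma^2,1)$, Lemmas \ref{Diag} and \ref{Sym} give
$\|Dv\|_2^2\le CQ_k(u)$. Let $t_0=\log\rho$ and
$Z:=\|e^{(t-t_0)/2}v\|_{L^2(t<t_0)}$. Writing $v(t)=v(t+1)-Dv(t)$, we find
$$Z\le e^{-1/2}Z+\|v\|_{L^2(t_0<t<t_0+1)}+\|Dv\|_2 .$$
The left hand side of (\ref{eq:C2}) is $\rho Z^2$, and
$\|v\|^2_{L^2(t>t_0)}\le\rho^{-\beta-1}\|u\|^2_{L^2}$. This proves (\ref{eq:C2}).
\end{pf}

\section{Strong unique continuation and consequences}

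\begin{theorem}[Continuation for the one-sided inequality]\label{Main}
Suppose that $(u,f)$ satisfies the one-sided inequality. If $u$ is flat and $f$ is
weakly flat at $0$, then $u$ and $f$ vanish in a neighborhood of $0$.
\end{theorem}
\begin{pf}
By Lemma \ref{Energy}, $u\in X$. Expand $h=\sum h_j$ in homogeneous polynomials.
There are $H$ and $0<\rho_0<\min(R,1)$ such that the series converges to $h$ in
$B_{\rho_0}$ and $|h_j(x)|\le H(|x|/\rho_0)^j$ for all $x$. By Lemma \ref{Taylor},
$T_ku=-\sum_{j\le k}h_j$. So if $\rho\le\rho_0/4$, then
\begin{equation}\label{eq:Tk}
\begin{array}{rll}
   |h+T_ku|\!&\le 2H(|x|/\rho)^{k+1}\ \ &\text{for }|x|\le2\rho,\\
   |T_ku|\!&\le(k+1)H(|x|/\rho)^k\ \ &\text{for }|x|\ge\rho .
\end{array}
\end{equation}
Consider the finite quantity
$$I_k:=\int_{B_\rho}(1+W)\,|u|^2|x|^{-\beta}\,dx .$$
If $s<1/2$, then $I_k\le C\|1+W\|_{L^q(B_\rho)}Q_k(u)$ by (\ref{eq:C1}). If $s=1/2$,
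we use (\ref{eq:C2}) and the boundedness of $W$. In either case we can fix
$\rho\le\rho_0/4$, independent of $k$, so that
\begin{equation}\label{eq:Ik}
   I_k\le\tfrac14\,Q_k(u)+C\rho^{-2k}.
\end{equation}
From now on $C$ may depend on $u$, $h$, $W$, and $\rho$, but not on $k$.

We split $Q_k(u)=J_1+J_2+J_3+J_4$, where
\begin{alignat*}{2}
 J_1&=\re\ip{f}{\zeta_\rho|x|^{-\beta}u},&\quad
 J_2&=-\re\int(h+T_ku)\,\zeta_\rho|x|^{-\beta}\bar u\,dx,\\
 J_3&=\re\ip{Au}{(1-\zeta_\rho)|x|^{-\beta}u},&\quad
 J_4&=-\re\int T_ku\,(1-\zeta_\rho)|x|^{-\beta}\bar u\,dx .
\end{alignat*}
Apply (\ref{eq:one}) with $\varphi=\zeta_\rho(1-\zeta_{2^{-j}})|x|^{-\beta}$, and let
$j\to\infty$ as in Lemma \ref{Energy}. This gives
$$J_1\le I_k+\rho^{-\beta}\int_{B_{2\rho}}W|u|^2\,dx\le I_k+C\rho^{-2k}.$$
By (\ref{eq:Tk}), Young's inequality, and $2k+2-\beta=1-n$,
$$J_2\le\int_{B_{2\rho}}|u|^2|x|^{-\beta}dx
   +H^2\rho^{-2k-2}\int_{B_{2\rho}}|x|^{1-n}dx\le I_k+C\rho^{-2k}.$$
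The function $(1-\zeta_\rho)|x|^{-\beta}$ and its gradient are bounded by
$Ck\rho^{-2k}$, so $J_3\le Ck\rho^{-2k}$. Lastly, by (\ref{eq:Tk}),
$$J_4\le(k+1)H\rho^{-2k}\int_{|x|>\rho}|u|\,|x|^{-n-1}dx\le Ck\rho^{-2k}.$$
Inserting these bounds in (\ref{eq:Ik}) yields $I_k\le Ck\rho^{-2k}$. For $r<\rho$
we obtain
$$\int_{B_r}|u|^2dx\le r^\beta I_k\le Ck\,(r/\rho)^{2k}\to0
  \qquad\text{as }k\to\infty .$$
Hence $u=0$ in $B_\rho$. Then $f$ is analytic near $0$, and its Taylor polynomials
$T_ku+\sum_{j\le k}h_j$ all vanish.
\end{pf}

\begin{theorem}[Strong unique continuation]\label{SUCP}
Let $0<s\le1/2$. Suppose that $V$ satisfies (\ref{eq:adm}) in $B_R$ with
$W\in L^q(B_R)$, and that $|x|^bV\in L^1(B_R)$ for some $b\ge0$. Let $h$ be real
analytic in $B_R$, and let $u$ be a weak solution of (\ref{eq:h}) in
$B_R\setminus\{0\}$. If $u$ is flat at $0$, then $u$ vanishes near $0$. If moreover
$h=0$, then $u\equiv0$ in $\R^n$.
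\end{theorem}
\begin{pf}
Put $f=Au+h$. Since $-\re V\le W$, Lemma \ref{Test} shows that $(u,f)$ satisfies the
one-sided inequality. By (\ref{eq:adm}) and Lemmas \ref{Test} and \ref{Energy},
$$\int\eta_r^2|V||u|^2\le-\kappa\re\ip{f}{\eta_r^2u}+\int W\eta_r^2|u|^2=O(r^\infty).$$
The integral of $|V|$ over the support of $\eta_r$ is $O(r^{-b})$, so the
Cauchy-Schwarz inequality gives $\int\eta_r|Vu|=O(r^\infty)$. If
$\psi\in C_c^\infty(\R^n\setminus\{0\})$, then for some $i_0$ independent of $r$ we
have $\sum_{|i|\le i_0}\eta_{2^ir}=1$ on the support of $\psi(\cdot/r)$. As $f=-Vu$
there, $f$ is weakly flat. Theorem \ref{Main} shows that $u$ and $f$ vanish near
$0$. If $h=0$, we finish with Theorem \ref{Anti}.
\end{pf}

Allowing $b>0$ lets us move the point to infinity, which gives a result in the
direction of Landis' conjecture. For bounded potentials of either sign on the whole
space, R\"uland and Wang \cite{RW} exclude certain superexponential rates of decay.
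For the Laplacian in the plane, the condition $V\ge0$ was used by Kenig, Silvestre,
and Wang \cite{KSW}. In the next theorem the equation holds only outside a ball, and
$u$ may change sign.

\begin{theorem}[No rapid decay at infinity]\label{Inf}
Let $0<s\le1/2$. Let $V$ be sectorial in $\Omega=\{|x|>R\}$, with
$|x|^{-b}V\in L^1(\Omega)$ for some $b$. If $u$ is a weak solution of
(\ref{eq:schr}) and $|x|^Nu\in L^2(\R^n)$ for all $N\ge0$, then $u\equiv0$.
\end{theorem}
\begin{pf}
Write $x^*=x/|x|^2$ and $w^*(x)=|x|^{2s-n}w(x^*)$. For
$w\in C_c^\infty(\R^n\setminus\{0\})$ one has $A(w^*)(x)=|x|^{-n-2s}(Aw)(x^*)$ (see
\cite{RoS}, Proposition A.1). So this transform preserves $\ip{Aw}{w'}$ on such
functions. By density it maps $H^s$ functions which vanish near $0$ into $H^s$.

Let $u_0=\zeta_{R/4}u$ and $w=(u-u_0)^*$. Then $w$ is flat at $0$, and it is a weak
solution of $Aw+|x|^{-4s}V(x^*)w+h=0$ in $B_{1/R}\setminus\{0\}$, with
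$$h(x)=|x|^{-n-2s}(Au_0)(x^*)
 =-c_0\int\frac{u_0(y)\,dy}{(1-2x\cdot y+|x|^2|y|^2)^{n/2+s}} .$$
Since $u_0$ is supported in $B_{R/2}$, the function $h$ is analytic in $B_{1/R}$. The
new potential is sectorial, and it is integrable against a large power of $|x|$. By
Theorem \ref{SUCP}, $u$ vanishes near infinity. So does $Au=-Vu$, and Theorem
\ref{Anti} applies.
\end{pf}

\begin{remark}[No fixed power suffices]
Take $V=0$ and $u=(-\Delta)^{N-s}\psi$, with $0\neq\psi\in C_c^\infty(B_R)$ and $N$ a
positive integer. This is a nonzero solution which is $O(|x|^{-n-2N+2s})$.
\end{remark}

We next pass to harmonic functions. Points of $\R^{n+1}$ are written $(x,y)$, and
$B_r^+$ is the upper half ball whose flat face is $B_r$.

\begin{remark}[Harmonic functions in a half ball]\label{Loc}
Let $s=1/2$ and let $U\in H^1(B_{2R}^+)$ be harmonic. Put $u=\zeta_RU(\cdot,0)$, and
let $U_0$ be the Poisson extension of $u$. Then $U-U_0$ has zero trace on $B_R$, so
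its odd reflection is harmonic. Hence the weak outer normal derivative of $U$ on
$B_R$ is $\partial_\nu U=Au+h$, where $h=-\partial_y(U-U_0)(\cdot,0)$ is real
analytic.
\end{remark}

Given a measurable obstacle $\psi$ on $B_1$, a real $U\in H^1(B_1^+)$ solves the
Signorini problem if $U\ge\psi$ a.e.\ on $B_1$, and
$\int\nabla U\cdot\nabla(\Phi-U)\ge0$ for every $\Phi\in H^1(B_1^+)$ which satisfies
the same constraint and equals $U$ near the curved boundary.

\begin{corollary}[Finite order of contact in the Signorini problem]\label{Sig}
If $U_1$ and $U_2$ solve the Signorini problem with the same obstacle, and
$\|U_1-U_2\|_{L^2(B_r^+)}=O(r^\infty)$, then $U_1=U_2$.
\end{corollary}
\begin{pf}
The difference $U=U_1-U_2$ is harmonic. Let $0\le\varphi\le1$ be smooth with compact
support in the unit ball of $\R^{n+1}$. The functions $U_1-\varphi U$ and
$U_2+\varphi U$ are convex combinations of $U_1$ and $U_2$, so they are competitors
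for $U_1$ and $U_2$ respectively. Adding the two inequalities gives
$$\ip{\partial_\nu U}{\varphi U(\cdot,0)}=\int\nabla U\cdot\nabla(\varphi U)\le0 .$$
By Remark \ref{Loc} this is (\ref{eq:one}) with $W=0$ and $f=\partial_\nu U$. Taking
for $\varphi$ the square of a cutoff, we also get
$\|\nabla U\|_{L^2(B_r^+)}=O(r^\infty)$. So the trace of $U$ is flat and
$\partial_\nu U$ is weakly flat. By Theorem \ref{Main} both vanish near $0$. The
extension of $U$ by zero is then harmonic across $\{y=0\}$ near $0$, and so
$U\equiv0$.
\end{pf}

\section{Sets of positive measure and inverse problems}

We show that a solution is flat at almost every point of its zero set. This scheme
is due to de Figueiredo and Gossez \cite{FG}. Versions of it for the fractional and
Robin problems appear in \cite{FF}, \cite{GRSU}, and \cite{LW}. What we need to add
is that local integrability of $V$ is enough.

In this section, norms and integrals over half balls are taken with respect to
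$y^{1-2s}dx\,dy$. We use the following known facts.
\begin{enumerate}
\item Each $u\in H^s(\R^n)$ is the trace of a function $U$, lying in $H^1(B_r^+)$
for all $r$, such that $\int\nabla U\cdot\nabla\bar\Phi=d_s\ip{Au}{\Phi(\cdot,0)}$
for all $\Phi\in H^1$ of bounded support. Here $d_s>0$ is a constant (see \cite{CS}).
\item If $\Phi\in H^1(B_2^+)$ vanishes near the curved boundary, then
$\|\Phi(\cdot,0)\|_{H^s}\le C\|\nabla\Phi\|_{L^2}$. The inclusion of $H^1(B_1^+)$ in
$L^2(B_1^+)$ and the trace into $L^2(B_1)$ are compact (see \cite{FF}).
\item If $U\in H^1(B_1^+)$ has zero trace on $B_1$, and
$\int\nabla U\cdot\nabla\bar\Phi=0$ for all $\Phi\in C_c^\infty(B_1^+\cup B_1)$, then
$U\equiv0$ (\cite{R}, Proposition 2.2).
\end{enumerate}

\begin{lemma}[Flatness on the zero set]\label{Dens}
Let $V$ be admissible in $B_R$. Let $U\in H^1(B_R^+)$ have trace $u$, with
$V|u|^2\in L^1_{loc}(B_R)$. Suppose that
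\begin{equation}\label{eq:ext}
   \int_{B_R^+}\nabla U\cdot\nabla\bar\Phi+\int_{B_R}Vu\,\bar\Phi\,dx=0
\end{equation}
for $\Phi=\varphi$ and for $\Phi=\varphi U$, whenever
$\varphi\in C_c^\infty(B_R^+\cup B_R)$ is real. Then $u$ is flat at almost every
point of $\{u=0\}$.
\end{lemma}
\begin{pf}
Take a point of density of $\{u=0\}$ which is a Lebesgue point of $|V|$, and move it
to the origin. Let $U_r=U(r\,\cdot)$, with trace $u_r$, and let
$V_r=r^{2s}V(r\,\cdot)$ and $W_r=r^{2s}W(r\,\cdot)$. Then $U_r$ satisfies
(\ref{eq:ext}) with the potential $V_r$, and as $r\to0$
\begin{equation}\label{eq:small}
   \|V_r\|_{L^1(B_2)}\to0,\qquad\|W_r\|_{L^q(B_2)}\to0 .
\end{equation}
Put $N(r):=\|U_r\|_{L^2(B_1^+)}$. Let $\eta\in C_c^\infty(B_2^+\cup B_2)$ be real and
equal to $1$ on $B_1^+$. Testing with $\eta^2U_r$ and taking real parts gives
$$\int|\nabla(\eta U_r)|^2+\int_{B_2}\re V_r\,\eta^2|u_r|^2dx
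   =\int|\nabla\eta|^2|U_r|^2\le CN(2r)^2 .$$
We have $\kappa\re V_r\ge|V_r|-W_r$. By the trace inequality and (\ref{eq:small}),
the term with $W_r$ is absorbed by the gradient term for small $r$. Thus
\begin{equation}\label{eq:Cacc}
   \|U_r\|^2_{H^1(B_1^+)}+\int_{B_1}|V_r||u_r|^2dx\le CN(2r)^2 .
\end{equation}

We claim that for each $\delta>0$ we have $N(r)\le\delta N(2r)$ for all small $r$.
Suppose that this fails along a sequence $r\to0$. By (\ref{eq:Cacc}), a subsequence
of $U_r/N(2r)$ converges weakly in $H^1(B_1^+)$ to a function $U_\infty$, and
$\|U_\infty\|_{L^2(B_1^+)}\ge\delta$. The traces converge in $L^2(B_1)$, and they
vanish outside sets whose measure tends to zero. So $U_\infty$ has zero trace. Also
$$\frac1{N(2r)}\int_{B_1}|V_ru_r|\,dx\le C\|V_r\|^{1/2}_{L^1(B_1)}\to0$$
by (\ref{eq:Cacc}) and (\ref{eq:small}). The third fact above now gives $U_\infty=0$,
a contradiction.

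Iterating the claim gives $N(r)=O(r^\infty)$. By (\ref{eq:Cacc}) and the continuity
of the trace, $u$ is flat.
\end{pf}

\begin{theorem}[Continuation from sets of positive measure]\label{MUCP}
Let $0<s\le1/2$ and let $V$ be admissible in $\Omega$. A weak solution of
(\ref{eq:schr}) which vanishes on a subset of $\Omega$ of positive measure vanishes
in all of $\R^n$.
\end{theorem}
\begin{pf}
By the first fact above and Lemma \ref{Test}, the extension of $u$ satisfies
(\ref{eq:ext}), with the admissible potential $d_sV$, on every ball in $\Omega$. By
Lemma \ref{Dens}, $u$ is flat at some point of $\Omega$. Apply Theorem \ref{SUCP}
there, with $b=0$ and $h=0$.
\end{pf}

In the fractional Calder\'on problem one prescribes $u$ outside $\Omega$ and measures
$Au$ on an open subset $O$ of the exterior.

\begin{corollary}[One measurement determines the potential]\label{Cald}
Let $0<s\le1/2$. For $i=1,2$ let $V_i$ be admissible in $\Omega$, and let
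$u_i\not\equiv0$ be a weak solution of $Au_i+V_iu_i=0$ in $\Omega$. If $u_1=u_2$ and
$Au_1=Au_2$ on a nonempty open set $O$, then $V_1=V_2$ a.e.\ in $\Omega$.
\end{corollary}
\begin{pf}
Theorem \ref{Anti} gives $u_1=u_2$ in $\R^n$, so $(V_1-V_2)u_1=0$ in $\Omega$. By
Theorem \ref{MUCP}, $u_1\ne0$ a.e.\ in $\Omega$.
\end{pf}

Now let $D\subset\R^{n+1}$ be a bounded connected Lipschitz domain. Let $\Sigma$ and
$\Sigma_0$ be nonempty relatively open subsets of $\partial D$, with $\Sigma$
contained in a hyperplane. A function $U\in H^1(D)$ solves the Robin problem with
coefficient $\gamma$ on $\Sigma$ if $\gamma|U|^2\in L^1(\Sigma)$ and
$$\int_D\nabla U\cdot\nabla\bar\Phi+\int_\Sigma\gamma\,U\bar\Phi=0$$
for all $\Phi\in H^1(D)$ which vanish near $\partial D\setminus\Sigma$ and satisfy
$\gamma|\Phi|^2\in L^1(\Sigma)$.

\begin{corollary}[The inverse Robin problem]\label{Rob}
Let $\gamma_1,\gamma_2\in L^1(\Sigma)$ be real and bounded below, and let $U_1$ and
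$U_2$ be nonzero solutions of the corresponding Robin problems. If they have the same
Cauchy data on $\Sigma_0$, then $\gamma_1=\gamma_2$ a.e.
\end{corollary}
\begin{pf}
The harmonic function $U_1-U_2$ extends by zero across $\Sigma_0$, so it vanishes in
$D$. Hence $(\gamma_1-\gamma_2)U_1=0$ on $\Sigma$. Suppose that $U_1$ vanishes on a
subset of $\Sigma$ of positive measure. By Lemma \ref{Dens} with $s=1/2$, its trace
is flat at a point of $\Sigma$. By Remark \ref{Loc} and Theorem \ref{SUCP} the trace
vanishes near that point, and then so does $\partial_\nu U_1=-\gamma_1U_1$. This
forces $U_1\equiv0$, a contradiction.
\end{pf}

\section{Appendix}

We estimate the multipliers $m_\ell$ of Equation (\ref{eq:m}). Throughout,
$0<s\le1/2$, and the positive constants $c$ and $C$ depend only on $n$ and $s$.

\begin{lemma}[Modulus and argument of $G$]\label{Gam}
Let $w=x+iy$ with $x\ge1/2$ and $y\ge0$. Then $G(w)=|G(w)|e^{i\vartheta(w)}$, where
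$$c|w|^s\le|G(w)|\le C|w|^s,\qquad
  \frac{s\,y}{2|w|}\le\vartheta(w)\le\frac{\pi s}2 .$$
\end{lemma}
\begin{pf}
The bounds on the modulus follow from Stirling's formula. The series for
$\Gamma'/\Gamma$ gives
$$\vartheta(w)=\int_0^s\im\frac{\Gamma'}{\Gamma}(w+t)\,dt
   =\int_0^s\sum_{j=0}^\infty\frac{y}{(x+t+j)^2+y^2}\,dt .$$
The sum is at most
$\sum_{j\ge0}y/((j+\frac12)^2+y^2)=\frac\pi2\tanh\pi y\le\frac\pi2$. By comparison
with an integral it is at least $\arctan(y/(x+t))\ge y/|w+t|\ge y/(2|w|)$.
\end{pf}

\begin{lemma}[Lower bounds for the multipliers]\label{Sym}
Let $k\ge1$, $\tau=k+s+1/2$, and $\ell\ge0$. If $s<1/2$, then for all real $\sigma$
\begin{equation}\label{eq:S1}
   \re m_\ell(\tau+i\sigma)\ge c\,(\tau+\ell+|\sigma|)^s\,(1+|\ell-\tau|+|\sigma|)^s .
\end{equation}
If $s=1/2$, then for all real $\sigma\ne0$
\begin{equation}\label{eq:S2}
   \re m_\ell(\tau+i\sigma)\ge c\min(\sigma^2,1).
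\end{equation}
In this case the only possible singularity of $m_\ell$ on the line $\re z=\tau$ is a
simple pole at $\tau$, with positive residue.
\end{lemma}
\begin{pf}
By conjugation we may take $\sigma\ge0$. Put $z=\tau+i\sigma$, $j=\ell-k$, and
$$w_1=\frac{\ell+z+n-2s}2,\qquad w_2=\frac{\ell-z}2,\qquad w_3=1-s-w_2 .$$
Then $m_\ell(z)=4^sG(w_1)G(w_2)$. We have $\re w_1\ge1/2$, and $|w_1|$ is comparable
to $\tau+\ell+\sigma$.

Suppose first that $j\ge2$. Then $\re w_2=(j-s-\frac12)/2\ge1/2$, and $|w_2|$ is
comparable to $1+|\ell-\tau|+\sigma$. The imaginary parts of $w_1$ and $w_2$ have
opposite signs, so Lemma \ref{Gam} gives $|\arg m_\ell(z)|\le\pi s/2\le\pi/4$. Thus
(\ref{eq:S1}) holds for all $s\le1/2$, and it implies (\ref{eq:S2}).

Suppose now that $j\le1$. Then $\re w_3=\frac54-\frac s2-\frac j2\ge\frac12$ and
$\im w_3=\sigma/2$, and $|w_3|$ is comparable to $1+|\ell-\tau|+\sigma$. By
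(\ref{eq:refl}),
$$m_\ell(z)=4^s\,S\,G(w_1)G(w_3),\qquad S=\frac{\sin\pi w_2}{\sin\pi(w_2+s)} .$$
Multiply the numerator and the denominator by $\sin\pi(\bar w_2+s)$. Our choice of
$\tau$ makes $w_2+\bar w_2+s=j-\frac12$, and we obtain
\begin{equation}\label{eq:S}
   S=\frac{\cos\pi s\,\cosh\pi\sigma-i\sin\pi s\,\sinh\pi\sigma}
          {\cosh\pi\sigma-(-1)^j\sin\pi s} .
\end{equation}
So $\arg S\in[-\pi s,0]$, whereas $\vartheta(w_1)+\vartheta(w_3)\in[0,\pi s]$.
Consequently $|\arg m_\ell(z)|\le\pi s$. If $s<1/2$, then also
$|S|\ge\frac12\cos\pi s$, and (\ref{eq:S1}) follows.

If $s=1/2$, then $S=-i\tanh(\pi\sigma/2)$ for odd $j$, and $S=-i\coth(\pi\sigma/2)$
for even $j$. Hence
$$\re m_\ell(z)\ge2\tanh(\pi\sigma/2)\,|G(w_1)||G(w_3)|\,
   \sin\big(\vartheta(w_1)+\vartheta(w_3)\big).$$
The angle lies between $\sigma/(8|w_3|)$ and $\pi/2$. Moreover
$|w_3|\le|w_1|+\frac12\le2|w_1|$, so $|G(w_1)||G(w_3)|\ge c|w_3|$. Therefore
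$\re m_\ell(z)\ge c\,\sigma\tanh(\pi\sigma/2)$, which gives (\ref{eq:S2}). A pole
occurs only for even $j$ and $\sigma=0$. There $S\sim2/(\pi(z-\tau))$, while
$G(w_1)G(w_3)>0$, so the residue is positive.
\end{pf}

\end{document}
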